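\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Sums of cubes and embeddings of statistical manifolds]
{Sums of cubes and embeddings of statistical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L\^e's theorem that a compact smooth ($C^1$ resp.)
statistical manifold embeds isostatistically into the space of positive
probability measures on a finite set. As in the original proof, Nash's
theorem is used for the metric. The rest of that proof, including Gromov's
theorem on cubic forms, is replaced by two algebraic identities and one
explicit curve. We also show that compactness can be dropped while the sample
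space stays finite.
\end{abstract}

\maketitle

{\it Keywords: statistical manifold, Fisher metric, Amari-Chentsov tensor,
isostatistical embedding.}

\section{Introduction}

The parameter space of a {\bf statistical model}, that is, of a differentiable
family of probability measures, carries two canonical tensors. They are the
second and third moments of the logarithmic derivative of the density, known
as the Fisher metric and the Amari-Chentsov tensor.

Lauritzen [Lauritzen1987] introduced the abstract counterpart of this
structure. A {\bf statistical manifold} $(M,g,T)$ consists of a Riemannian
manifold $(M,g)$ and a symmetric 3-tensor $T$ on it, and a map between two such
manifolds is {\bf isostatistical} if it preserves both tensors. Lauritzen asked
whether all statistical manifolds come from models. Amari asked whether finite
sample spaces suffice, see [A-N2000, 8.4] and [Le2007, \S1].

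L\^e [Le2007] answered both questions for compact $M$ by embedding $(M,g,T)$
into the space $Cap^N_+$ of positive probability measures on $N$ points. Her
proof has two parts. First, $M$ is embedded into a linear statistical space by
means of Nash's theorem and of Gromov's theorem on inducing cubic forms
[Gromov1986, 2.4.9, 3.1.4]. Second, bounded domains of linear statistical spaces
are embedded into $Cap^N_+$. This takes a case-by-case estimate of the
Amari-Chentsov tensor on 2-planes, the construction of a vector field on a small
torus, and a modification of its integral curves to achieve injectivity. The
only other proof known to us is the account in [AJLS2017, Theorem 4.10], which
follows the same route. It also treats non-compact $M$, with a countable sample
space, see [Le2022].

In this note both parts are done by formulas. In section 3 we write down a
closed curve of measures on seven points along which the total mass, the Fisher
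metric and the Amari-Chentsov tensor are all constant. In section 4 we derive
from the Leibniz rule that $T$ is a sum of cubes of differentials, and we obtain
L\^e's theorem (the Main Theorem) by substituting functions into the curve. Only
the embedding theorems of Whitney and Nash are quoted. Section 5 is a
supplement, not needed for the compact case. There we show that a finite sample
space suffices for non-compact $M$ too, a statement we have not found proved in
the literature.

We keep L\^e's overall plan: realize $T$ at a small cost in the metric, supply
the missing metric by Nash's theorem, and use each of Nash's functions with
both signs so that their cubes cancel. Our curve is a cubic analogue of the
spirals of [Nash1954]. The sources of the other ingredients are indicated
where they are used.

\section{Statistical models on finite sets}

Manifolds are smooth, Hausdorff and second countable, and may have a boundary.
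Following [Le2007], we call $(M,g,T)$ smooth ($C^1$ resp.) if the tensors $g$
and $T$ are so. We regard symmetric tensors as polynomials on the tangent
spaces. Thus products of differentials commute, and $du^3$ means $(du)^3$.

\medskip

{\bf 2.1. The space $Cap^N_+$.} This is the open simplex
$\{p\in\R^N_+ \mid \sum p_i=1\}$, where $\R_+=(0,\infty)$, with the Fisher
metric and the Amari-Chentsov tensor
$$g^F=\sum_i p_i\,(d\ln p_i)^2,\qquad T^{A-C}=\sum_i p_i\,(d\ln p_i)^3 .$$
For any finite list $p=(p_1,\dots,p_N)$ of positive $C^1$ functions on $M$ put
$$S(p):=\sum_i\Big(p_i,\ \frac{dp_i^2}{p_i},\ \frac{dp_i^3}{p_i^2}\Big).$$
Then $p$ is an isostatistical immersion of $(M,g,T)$ into $Cap^N_+$ if and only
if
$$S(p)=(1,g,T).$$
Here $dp$ is automatically injective, because $g$ is positive definite.

\medskip

{\bf 2.2. Rules for $S$.} When lists are joined, their triples $S$ add. For a
constant $c>0$ we have $S(cp)=cS(p)$ and $S(c)=(c,0,0)$. For a positive
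function $q$ we have
$$S(q^3)=(q^3,\ 9q\,dq^2,\ 27\,dq^3).\leqno(2.2.1)$$
So the Amari-Chentsov tensor has constant coefficients in terms of the cube
roots of the probabilities. This fact is well known, see the roots of measures
in [AJLS2017].

\section{A closed curve with constant statistical structure}

Let $\phi(t):=3+\sin t+\sin 2t$, so that $\phi\ge1$. For $\eps>0$ define
$P_\eps:\R\to\R^7_+$ by
$$P_\eps(t):=\Big(\frac{2}{567}\,\eps^3\,
\phi\Big(\frac t\eps+\frac{2\pi j}{7}\Big)^3\Big)_{j=0,\dots,6}.$$

{\bf 3.1. Lemma.} {\it a) For every $C^1$ function $u$ on $M$,
$$S(P_\eps(u))=\big(\tfrac89\,\eps^3,\ \tfrac53\,\eps\,du^2,\ du^3\big).$$
b) The number $e^{\ii t/\eps}$ is a continuous function of the point
$P_\eps(t)$.}

\medskip

{\it Proof.} a) Put $t_j=u/\eps+2\pi j/7$. Since
$d(\eps\phi(t_j))=\phi'(t_j)\,du$, formula (2.2.1) gives
$$S(P_\eps(u))=\frac{2}{567}\sum_{j=0}^6\big(\eps^3\phi(t_j)^3,\
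9\eps\,\phi(t_j)\phi'(t_j)^2\,du^2,\ 27\,\phi'(t_j)^3\,du^3\big).$$
The functions $\phi^3$, $\phi\phi'^2$, $\phi'^3$ are trigonometric polynomials
of degree at most 6, and $\sum_j e^{\ii kt_j}=0$ for $0<|k|\le6$. Hence each of
them sums over the $t_j$ to 7 times its mean value $\la\cdot\ra$ over a period.
As $\phi-3$ is odd and $\phi'=\cos t+2\cos2t$ is even, the mean values are
\begin{gather*}
\la\phi^3\ra=27+9\la(\phi-3)^2\ra=36,\qquad
\la\phi\phi'^2\ra=3\la\phi'^2\ra=\tfrac{15}2,\\
\la\phi'^3\ra=6\la\cos^2t\,\cos2t\ra=\tfrac32 .
\end{gather*}
Substituting them we get a).

b) Taking cube roots we recover the seven values $\phi(t/\eps+2\pi j/7)$ from
$P_\eps(t)$, and
$\sum_j\phi(t/\eps+2\pi j/7)\,e^{-2\pi\ii j/7}=\frac{7}{2\ii}\,e^{\ii t/\eps}$.
\QED

The point of the lemma is that the mass and the metric tend to zero with
$\eps$, while the cubic form does not change.

\section{Isostatistical embeddings into $Cap^N_+$}

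{\bf Main Theorem} (L\^e). {\it Let $(M^m,g,T)$ be a compact smooth ($C^1$
resp.) statistical manifold. Then there is a smooth ($C^1$ resp.)
isostatistical embedding of $M$ into $(Cap^N_+,g^F,T^{A-C})$, where $N$ depends
only on $m$. In particular $(M,g,T)$ is a statistical model.}

\medskip

We need Nash's theorem and one more lemma.

\medskip

{\bf 4.1. Nash's theorem.} ([Nash1956], [Nash1954], see also [Gromov1986].)
{\it For each $m$ there is a number $n$ with the following property. If $h$ is
a smooth (continuous resp.) Riemannian metric on an $m$-manifold $M$, then there
is a smooth ($C^1$ resp.) embedding $v:M\to\R^n$ with $\sum_l dv_l^2=h$.}

\medskip

If $M$ has a boundary, one first extends $h$ to an open collar.

\medskip

{\bf 4.2. Lemma.} {\it Let $T$ be a smooth ($C^1$ resp.) symmetric 3-tensor on
$M^m$, and let $r=12\binom{2m+3}{3}$. Then $T=du_1^3+\dots+du_r^3$ for some
smooth ($C^1$ resp.) functions $u_i$ on $M$.}

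\medskip

{\it Proof.} Embed $M$ smoothly into $\R^{2m+1}$ by Whitney's theorem, and
compose $T$ with the orthogonal projections onto the tangent spaces. This
expresses $T$ as a sum of $\binom{2m+3}{3}$ terms $a\,dx\,dy\,dz$, where $x,y,z$
are coordinate functions, not necessarily distinct, and $a$ is as regular as
$T$. By the Leibniz rule,
$$2a\,dx\,dy=d(ax)\,dy+d(ay)\,dx-da\,d(xy).\leqno(4.2.1)$$
Multiplying by $dz/2$ and absorbing constants into the functions, we write each
term as a sum of three products $dA\,dB\,dC$. Each such product is a sum of four
cubes of differentials, by the polynomial identity
$$24\,XYZ=(X+Y+Z)^3+(X-Y-Z)^3+(Y-X-Z)^3+(Z-X-Y)^3$$
with $X=dA/24$, $Y=dB$, $Z=dC$. \QED

{\it Proof of the Main Theorem.} Write $T=\sum_{i=1}^r du_i^3$ by Lemma 4.2,
and let $n$ be as in 4.1. Since $M$ is compact, we can fix $\eps>0$ so small
that $(r+4n)\eps^3<1$ and that the smooth (continuous resp.) form
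$$h:=g-\tfrac53\,\eps\sum_i du_i^2$$
is positive definite. Put $\delta=\sqrt2\,\eps$. Nash's theorem, applied to a
constant multiple of $h$, gives an embedding $v:M\to\R^n$ with
$\frac53(\eps+\delta)\sum_l dv_l^2=h$. Consider the list
$$p':=\big(P_\eps(u_1),\dots,P_\eps(u_r),\
P_\eps(v_1),P_\delta(-v_1),\dots,P_\eps(v_n),P_\delta(-v_n)\big).$$
By Lemma 3.1.a the metrics add up to $g$. The cubes $dv_l^3$ and $d(-v_l)^3$
cancel, so the cubic forms add up to $T$. Thus $S(p')=(\mu,g,T)$, with the
constant
$$\mu=\tfrac89\,(r\eps^3+n\eps^3+n\delta^3)<(r+4n)\eps^3<1 .$$
Hence $p:=(p',1-\mu)$ satisfies $S(p)=(1,g,T)$. It is a smooth ($C^1$ resp.)
isostatistical immersion into $Cap^N_+$ with $N=7(r+2n)+1$.

If $p(\xi)=p(\eta)$, then by Lemma 3.1.b every difference $v_l(\xi)-v_l(\eta)$
lies in $2\pi\eps\Z\cap2\pi\delta\Z=\{0\}$, so $\xi=\eta$. An injective
immersion of a compact manifold is an embedding. \QED

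{\bf 4.3. Remarks.} a) Any proof of the Main Theorem has to quote or reprove
Nash's theorem for compact manifolds, because $p\mapsto2\sqrt p$ embeds
$Cap^N_+$ isometrically into $\R^N$. Nash's theorem says nothing about $T$ or
about the simplex, and we use it in the same form as [Le2007].

b) The statement of Lemma 4.2 is due to Gromov [Gromov1986], who obtains a
smaller $r$. Identity (4.2.1) is the pointwise form of the usual formula for the
energy measure of a Dirichlet form [FOT1994, 3.2]. The lemma is easy because
cubes, unlike squares, can be subtracted. For the same reason metrics are easy
to induce from pseudo-Euclidean spaces, see [Petrunin2026, \S2].

\section{The non-compact case}

{\bf 5.1. Theorem.} {\it The Main Theorem holds without the assumption that $M$
is compact. So every smooth ($C^1$ resp.) statistical manifold is a statistical
model on a finite sample space.}

\medskip

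The obstruction of [Le2007] to embedding non-compact manifolds into linear
statistical spaces does not apply to $Cap^N_+$, whose cubic form is unbounded on
unit vectors. To prove the theorem we let $\eps$ decrease towards infinity in
$M$, changing it only where the function $u$ vanishes. We make room for this by
grouping disjoint supports, as in [Nash1956, Part D]. All functions and maps
below are smooth ($C^1$ resp.).

\medskip

{\bf 5.2. Lemma.} {\it We can write $T=\sum_{i=1}^{2r}du_i^3$ in such a way that
for each $u=u_i$ there is a smooth function $\theta:M\to(0,1)$ which is locally
constant near $\supp u$ and satisfies $\theta\,du^2\le g$ and $d\theta^2\le g$.}

\medskip

{\it Proof.} Suppose first that the tensor in Lemma 4.2 has compact support in
an open set $U$. Then so do the coefficients $a$, and we may multiply the
coordinate functions by a cut-off function which is supported in $U$ and equals
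1 near the support of the tensor. The resulting $u_i$ are polynomials without
constant term in functions supported in $U$, so they are supported in $U$.

Now take a smooth proper function $f:M\to\R$, and for $k\in\Z$ consider the
relatively compact open sets
$$U_k=\{|f-k|<2/3\},\qquad V_k=\{|f-k|<4/3\}.$$
Let $(\rho_k)$ be a partition of unity subordinate to $(U_k)$. Write
$\rho_kT=\sum_{i=1}^r du_{ik}^3$ with $\supp u_{ik}\subset U_k$. The sets $U_k$
with $k$ of one parity are disjoint. Hence $T$ is the sum of the cubes of the
differentials of the $2r$ functions $\sum_{k\text{ even}}u_{ik}$ and
$\sum_{k\text{ odd}}u_{ik}$.

Let $u$ be one of these functions, and let $k$ run over the integers of the
corresponding parity. The sets $V_k$ cover $M$, no point lies in more than two
of them, and $V_k$ is the only one that meets $U_k$. So a partition of unity
$(\chi_k)$ subordinate to $(V_k)$ has $\chi_k=1$ on $U_k$. Choose
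$c_k\in(0,1)$ with $c_k\,du^2\le g$ on $U_k$ and $c_k|d\chi_k|_g\le1/2$ on $M$.
Then $\theta=\sum c_k\chi_k$ equals $c_k$ on $U_k$ and has the required
properties. \QED

{\bf 5.3. Lemma.} {\it For $u$ as in Lemma 5.2 and $0<c<1$ there is a map
$Q:M\to\R^{10}_+$ such that $S(Q)=(\frac{80}9c^3,h,du^3)$ with $h\le18c\,g$.}

\medskip

{\it Proof.} Consider the positive functions
$$q_1=c(1-\cos\theta),\quad q_2=c(1+\cos\theta),\quad
q_3=c(1-\sin\theta),\quad q_4=c(1+\sin\theta).$$
They satisfy $\sum q_j^3=10c^3$, $\sum q_j\,dq_j^2=2c^3d\theta^2$ and
$\sum dq_j^3=0$. So by (2.2.1)
$$S\big(\tfrac89q_1^3,\dots,\tfrac89q_4^3\big)
=\big(\tfrac{80}9c^3,\ 16c^3d\theta^2,\ 0\big).$$
Now use the function $\eps:=q_1$ in the formula defining $P_\eps$. We claim that
$$S(P_\eps(u))=S\big(\tfrac89\eps^3\big)+\big(0,\ \tfrac53\,\eps\,du^2,\ du^3\big).$$
Near $\supp u$ the function $\eps$ is locally constant, and this is Lemma 3.1.a.
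Outside $\supp u$ we have $P_\eps(u)=\eps^3P_1(0)$. The entries of $P_1(0)$ are
constants with sum $8/9$, so there the claim follows from 2.2.

Put $Q:=(P_\eps(u),\frac89q_2^3,\frac89q_3^3,\frac89q_4^3)$. Then $S(Q)$ has the
stated form, and since $\eps\le c\theta$ we get
$h=16c^3d\theta^2+\frac53\eps\,du^2\le18c\,g$. \QED

{\it Proof of Theorem 5.1.} Let $w:M\to\R^n$ be a Nash embedding of $(M,g)$, and
put $s_l=\arctan w_l$, so that $\sum ds_l^2\le g$. Fix $c>0$ with
$(36r+4n)c<1$. Join the $2r$ lists $Q$ given by Lemmas 5.2 and 5.3 and the $2n$
lists $P_c(cs_l)$, $P_c(-cs_l)$. The resulting triple is $(\mu,h',T)$, where
$\mu\le(18r+2n)c$ is a constant and $h'\le(36r+4n)c\,g$.

Thus $g-h'$ is positive definite, and Nash's theorem gives $v:M\to\R^n$ with
$\frac{10}3c\sum dv_l^2=g-h'$. After we append the $2n$ lists $P_c(v_l)$,
$P_c(-v_l)$, the triple becomes $(\mu',g,T)$ with a constant
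$\mu'\le(18r+4n)c<1$. Appending $1-\mu'$ we obtain an isostatistical immersion
$p:M\to Cap^N_+$ with $N=20r+28n+1$.

By Lemma 3.1.b each $e^{\ii s_l}$ is a continuous function of $p$. Since
$|s_l|<\pi/2$, so is $w_l=\tan s_l$. As $w$ is an embedding, $p$ is an embedding
too. \QED

\begin{thebibliography}{Lauritzen1987}

\bibitem[A-N2000]{AN} S. Amari and H. Nagaoka, {\it Methods of Information
Geometry}, Transl. Math. Monographs 191, AMS, 2000.

\bibitem[AJLS2017]{AJLS} N. Ay, J. Jost, H. V. L\^e and L. Schwachh\"ofer,
{\it Information Geometry}, Springer, 2017.

\bibitem[FOT1994]{FOT} M. Fukushima, Y. Oshima and M. Takeda, {\it Dirichlet
Forms and Symmetric Markov Processes}, de Gruyter, 1994.

\bibitem[Gromov1986]{Gr} M. Gromov, {\it Partial Differential Relations},
Springer, 1986.

\bibitem[Lauritzen1987]{La} S. L. Lauritzen, Statistical manifolds, in
{\it Differential Geometry in Statistical Inference}, IMS Lecture Notes 10,
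1987, 163--216.

\bibitem[Le2007]{Le} H. V. L\^e, Monotone invariants and embeddings of
statistical manifolds, in {\it Advances in Deterministic and Stochastic
Analysis}, World Scientific, 2007, 231--254; arXiv:math/0506163.

\bibitem[Le2022]{Le2} H. V. L\^e, Natural differentiable structures on
statistical models and the Fisher metric, arXiv:2208.06539.

\bibitem[Nash1954]{N1} J. Nash, $C^1$ isometric imbeddings, {\it Ann. of Math.}
60 (1954), 383--396.

\bibitem[Nash1956]{N2} J. Nash, The imbedding problem for Riemannian manifolds,
{\it Ann. of Math.} 63 (1956), 20--63.

\bibitem[Petrunin2026]{Pe} A. Petrunin, Nash's theorem via G\"unther's trick,
arXiv:2606.13564.

\end{thebibliography}

\end{document}
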